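\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{youngtab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\defn}[1]{\textbf{#1}}

\title{A direct proof of the higher Specht basis theorem\\ for generalized coinvariant rings}
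\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized coinvariant ring $R_{n,k}$ has a basis, due to Gillespie and
Rhoades, of higher Specht polynomials multiplied by elementary symmetric
polynomials. Its proof rests on the Ariki--Terasoma--Yamada theorem for the
classical coinvariant ring and on an exact sequence of Haglund, Rhoades, and
Shimozono.

We give a short proof that uses neither of these results and recovers both.
It consists of one leading term computation and one use of the fact that each
variable is a root of $(t-x_1)\cdots(t-x_n)$. We also give direct proofs of
the two companion theorems, for two-row Garsia--Procesi modules and for
Griffin's rings $R_{n,k,(n-1)}$.
\end{abstract}

\section{Introduction and Background}

Young's symmetrizers produce irreducible representations of $S_n$ inside the
polynomial ring $\QQ[\xx]=\QQ[x_1,\ldots,x_n]$. Draw a partition
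$\lambda\vdash n$ in French notation and regard it as a set of squares. Let
$T$ be a filling of $\lambda$ that uses each of $1,\ldots,n$ once, with row
group $R(T)$ and column group $C(T)$. For a filling
$a:\lambda\to\NN=\{0,1,2,\ldots\}$, set
$$
\xx_T^a=\prod_{u\in\lambda}x_{T(u)}^{a(u)},\qquad
\alpha_T=\sum_{\tau\in C(T)}\sgn(\tau)\tau,\qquad
\beta_T=\sum_{\sigma\in R(T)}\sigma,\qquad
\varepsilon_T=\alpha_T\beta_T.
$$
If $a$ equals $r-1$ throughout row $r$, then $\varepsilon_T\xx_T^a$ is a
nonzero multiple of the \defn{Specht polynomial} $F_T$, the product of
$x_j-x_i$ over all pairs with $j$ above $i$ in a column of $T$.

Let $\SYT(\lambda)$ denote the set of standard tableaux of shape $\lambda$,
and $\SSYT_k(\lambda)$ the set of semistandard tableaux with entries in
$\{0,\ldots,k-1\}$. We will use three textbook facts \cite{Sagan,Stanley}.
\begin{itemize}
\item[(F1)] Fix one tableau $T_0\in\SYT(\lambda)$ for each $\lambda\vdash n$.
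The modules $V_\lambda=\QQ[S_n]\varepsilon_{T_0}$ are absolutely irreducible
and form a complete list of the irreducible $S_n$-modules. The elements
$v_T=\pi\varepsilon_{T_0}$, for $T=\pi T_0$ standard, are a basis of
$V_\lambda$.
\item[(F2)] (Maschke, Schur.) For a finite-dimensional $S_n$-module $W$, the
evaluation map $\bigoplus_\lambda\Hom_{S_n}(V_\lambda,W)\otimes V_\lambda\to W$
is an isomorphism.
\item[(F3)] (Robinson--Schensted--Knuth.)
$\sum_{\lambda\vdash n}|\SYT(\lambda)|\cdot|\SSYT_k(\lambda)|=k^n$.
\end{itemize}

\subsection{Higher Specht polynomials for the coinvariant ring}

Let $S\in\SYT(\lambda)$, and write $u_p$ for the square of $S$ containing
$p$. We call $p$ a \defn{descent} if $u_{p+1}$ lies in a higher row than
$u_p$, and we let $\des(S)$ count the descents. If $p<n$ is not a descent,
then $u_{p+1}$ lies strictly to the right of $u_p$.

\begin{definition}
The \defn{cocharge label} $\cw_S(u_p)$ is the number of descents of $S$ that
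are less than $p$. For $T$ of the same shape as $S$, the \defn{higher Specht
polynomial} is $F_T^S=\varepsilon_T\,\xx_T^{\cw_S}$.
\end{definition}

A \defn{higher Specht basis} of an $S_n$-module is a basis that can be
partitioned into bases of irreducible submodules. Ariki, Terasoma, and Yamada
\cite{TY,ATY} showed that the $F_T^S$, with $S$ and $T$ standard, give such a
basis of the coinvariant ring $R_n=\QQ[\xx]/\langle e_1,\ldots,e_n\rangle$.
Here $e_j$ is the $j$-th elementary symmetric polynomial. Allen \cite{Allen}
constructed a related basis of $R_n$ by straightening bitableaux.

\subsection{The rings $R_{n,k}$}

For $k\ge1$ and $0\le s\le\min(n,k)$, put
$$
I_{n,k,s}=\langle x_1^k,\ldots,x_n^k,\ e_n,e_{n-1},\ldots,e_{n-s+1}\rangle,
\qquad R_{n,k,s}=\QQ[\xx]/I_{n,k,s}.
$$
Haglund, Rhoades, and Shimozono \cite{HRS} introduced these rings in their
work on the Delta Conjecture. The central case is $R_{n,k}=R_{n,k,k}$, for
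$k\le n$. They found the dimensions of the rings using Gr\"obner bases and
finite point sets, and obtained from the dimensions the exact sequence
\cite[Lem.~6.9]{HRS}
\begin{equation}\label{eq:ses}
0\longrightarrow R_{n,k-1,s}\xrightarrow{\ e_{n-s}\ }R_{n,k,s}
\longrightarrow R_{n,k,s+1}\longrightarrow0 .
\end{equation}

\subsection{The rings $R_\mu$ and $R_{n,k,\mu}$}

Let $\mu$ be a partition of size at most $n$, with conjugate $\mu'$. For a
nonempty set $X$ of variables, put $t=n-|X|$, and consider the polynomials
$e_r(X)$ with
\begin{equation}\label{eq:tanisaki}
\mu_1'+\cdots+\mu_t'-t+(n-|\mu|)<r\le|X|.
\end{equation}
When $|\mu|=n$ they generate an ideal $I_\mu$ whose quotient is the
Garsia--Procesi module $R_\mu$ \cite{GP}. In general, the quotient by these
polynomials and $x_1^k,\ldots,x_n^k$ is Griffin's ring $R_{n,k,\mu}$
\cite{Griffin}.

\subsection{Main results}

For $\ii=(i_1,\ldots,i_n)\in\NN^n$, write $e^\ii=e_1^{i_1}\cdots e_n^{i_n}$
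and $|\ii|=i_1+\cdots+i_n$. Define the family
$$
\BBB_{n,k,s}=\{F_T^S\,e^\ii\ :\ \des(S)+|\ii|<k,\ \ i_j=0\text{ for }j>n-s\},
$$
where $S$ and $T$ run over pairs of standard tableaux with $n$ squares and
equal shape.

\begin{theorem}[Gillespie--Rhoades \cite{GR}]\label{thm:main}
For $k\ge1$ and $0\le s\le\min(n,k)$, the family $\BBB_{n,k,s}$ descends to a
higher Specht basis of $R_{n,k,s}$. In particular, for $k\le n$, the products
$F_T^Se_1^{i_1}\cdots e_{n-k}^{i_{n-k}}$ with
$i_1+\cdots+i_{n-k}<k-\des(S)$ give a higher Specht basis of $R_{n,k}$.
\end{theorem}

The proof in \cite{GR} reduces to $s=0$ by the exact sequence \eqref{eq:ses}.
It settles that case with the Ariki--Terasoma--Yamada theorem, the freeness
of $\QQ[\xx]$ over the symmetric polynomials, and a count. We keep the count
and dispense with the other three inputs, each of which becomes a consequence.
The two steps of our proof are as follows.
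\begin{itemize}
\item The leading term of $F_T^Se^\ii$ is given by a semistandard tableau,
from which $S$ and $\ii$ can be read off. So $\BBB_{n,k,0}$ is a basis for the
space $P_k$ of polynomials of degree less than $k$ in each variable.
\item The subspace $I_{n,k,s}\cap P_k$ is spanned by part of this basis. So
the rest of the basis descends to a basis of $R_{n,k,s}$.
\end{itemize}

Several ideas come from earlier work. The first step is modeled on the
straightening of descent monomials by Adin, Brenti, and Roichman \cite{ABR},
which Meyer \cite{Meyer} carried out inside $P_k$, and it is close in spirit
to \cite{Allen}. That the monomial of a semistandard tableau survives
$\varepsilon_T$ is the mechanism of the classical semistandard basis theorem
\cite[\S2.10]{Sagan}; for higher Specht polynomials see
\cite{Gillespie,Zemel,CGH}. The count is that of \cite{GR}, and the
containment behind the second step is the one that makes the first map in
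\eqref{eq:ses} well defined. We contribute a weight that reduces the first
step to a rearrangement inequality, and the observation that the second step
then requires no information about $\dim R_{n,k,s}$.

For completeness we also prove the other two theorems of \cite{GR}.

\begin{theorem}[\cite{GR}]\label{thm:tworow}
Let $\mu=(n-m,m)$ with $0\le m\le n/2$. The polynomials $F_T$, for $T$
standard of shape $(n-d,d)$ and $0\le d\le m$, descend to a higher Specht
basis of $R_\mu$.
\end{theorem}

\begin{theorem}[\cite{GR}]\label{thm:griffin}
Let $n\ge2$ and $k\ge1$. The polynomials $e_1^i$ for $0\le i<k$, together with
$(x_j-x_1)e_1^i$ for $2\le j\le n$ and $0\le i<k-1$, descend to a higher
Specht basis of $R_{n,k,(n-1)}$.
\end{theorem}

In \cite{GR} these two bases are written using the cocharge labels of
semistandard tableaux of content $(n-m,m)$, with $m=1$ in
Theorem~\ref{thm:griffin}. Such a tableau has reading word
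$2^d1^{n-m}2^{m-d}$ for some $d\le m$, so its labels are $1$ on the top row
and $0$ on the bottom row. The polynomials of \cite{GR} therefore agree with
those above up to nonzero scalars. The basis conjectured there for arbitrary
$R_\mu$ fails in general, but is valid for three-row and hook shapes; see
\cite{CGH}.

\subsection{Outline}

Section~\ref{sec:Rnk} contains the whole proof of Theorem~\ref{thm:main}.
Sections~\ref{sec:Rmu} and~\ref{sec:griffin} are independent of it and prove
Theorems~\ref{thm:tworow} and~\ref{thm:griffin}.

\section{Higher Specht bases for $R_{n,k}$}\label{sec:Rnk}

For $k\ge0$, let $P_k$ be the span of the monomials with all exponents less
than $k$. Thus $\dim P_k=k^n$, and $P_0=0$. The definition of $\BBB_{n,k,0}$
also makes sense for $k=0$, where it gives the empty family.

\subsection{A basis for $P_k$}

Fix $\lambda\vdash n$. Given $S\in\SYT(\lambda)$ and $\ii\in\NN^n$, put
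$\nu_j=i_j+\cdots+i_n$ and define a filling $M=M(S,\ii)$ of $\lambda$ by
$$
M(u_p)=\cw_S(u_p)+\nu_{n+1-p}.
$$

\begin{lemma}\label{lem:std}
The map $(S,\ii)\mapsto M(S,\ii)$ is a bijection from the pairs with
$\des(S)+|\ii|<k$ to $\SSYT_k(\lambda)$.
\end{lemma}

\begin{proof}
We have $M(u_1)=i_n$. The difference $M(u_{p+1})-M(u_p)$ is $i_{n-p}+1$ if $p$
is a descent, and $i_{n-p}$ otherwise. So as $\ii$ varies we obtain, once each,
the fillings that increase weakly along $u_1,\ldots,u_n$ and strictly at
descents. These are exactly the semistandard tableaux whose standardization
is $S$, where to standardize is to number the squares by increasing entry,
taking equal entries from left to right. The largest entry is
$M(u_n)=\des(S)+|\ii|$.
\end{proof}

For a real filling $a$ of $\lambda$, let $a\dn\in\mathbb{R}^n$ be the list of
its entries in weakly decreasing order. We compare such lists
lexicographically, and note that this order is compatible with addition. Call
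$(u,v)$ an \defn{inversion} of two fillings $a,b$ if $a(u)<a(v)$ and
$b(u)>b(v)$. The following is a form of the rearrangement inequality.

\begin{lemma}\label{lem:swap}
Exchanging the entries of $b$ at an inversion strictly increases $(a+b)\dn$.
Moreover $(a+b)\dn\le a\dn+b\dn$, with equality exactly when $a,b$ have no
inversion.
\end{lemma}

\begin{proof}
The exchange alters two entries of $a+b$, and the new entry $a(v)+b(u)$
exceeds both old ones. This proves the first claim. If there is no inversion,
then one ordering of the squares sorts both $a$ and $b$, so
$(a+b)\dn=a\dn+b\dn$. Otherwise, repeated exchanges lead to that case,
increasing $(a+b)\dn$ and leaving $b\dn$ unchanged.
\end{proof}

Now fix $T\in\SYT(\lambda)$. Let $\gamma$ be the filling equal to $j/n$
throughout column $j$, and define the \defn{weight} of the monomial $\xx_T^a$
to be $(a+\gamma)\dn$. Since $\gamma$ is constant on columns, the group $C(T)$
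preserves weights.

\begin{proposition}\label{prop:lead}
Let $S\in\SYT(\lambda)$, $\ii\in\NN^n$, and $M=M(S,\ii)$. There is a constant
$\kappa>0$ such that
$$
F_T^S\,e^\ii=\kappa\,\alpha_T\xx_T^M+
(\text{terms of smaller weight than }\xx_T^M).
$$
Consequently, for fixed $T$, the polynomials $F_T^Se^\ii$ are linearly
independent.
\end{proposition}

\begin{proof}
Write $c=\cw_S$ and $\nu=(\nu_1,\ldots,\nu_n)$. As $e^\ii$ is symmetric,
$F_T^Se^\ii=\alpha_TG$ with $G=(\beta_T\xx_T^c)\,e^\ii$. Both factors of $G$
have nonnegative coefficients. Hence the monomials of $G$ are the
$\xx_T^{d+b}$, where $d$ is obtained from $c$ by permuting entries within rows
and $\xx_T^b$ occurs in $e^\ii$. We make three observations.
\begin{itemize}
\item[(a)] \emph{If $d\ne c$, then $(d+\gamma)\dn<(c+\gamma)\dn$.} The rows of
$c$ weakly increase, so we can pass from $d$ to $c$ by sorting each row. Each
exchange of an out-of-order pair takes place at an inversion of $\gamma,d$,
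and Lemma~\ref{lem:swap} applies.
\item[(b)] \emph{We have $b\dn\le\nu$, and every $b$ with $b\dn=\nu$ occurs.}
Indeed, $e^\ii$ is symmetric and its lexicographically leading monomial is
$x_1^{\nu_1}\cdots x_n^{\nu_n}$.
\item[(c)] \emph{The filling $c+\gamma$ strictly increases along
$u_1,\ldots,u_n$.} At a descent, $c$ goes up by $1$ and $\gamma$ changes by
less than $1$. At any other step, $c$ is constant and $\gamma$ goes up.
\end{itemize}
By Lemma~\ref{lem:swap}, (a), and (b), the weight of $\xx_T^{d+b}$ satisfies
$$
(d+\gamma+b)\dn\ \le\ (d+\gamma)\dn+b\dn\ \le\ (c+\gamma)\dn+\nu .
$$
Equality holds throughout exactly when $d=c$, $b\dn=\nu$, and $c+\gamma,b$ have
no inversion. By (c), this says that $d=c$ and $b(u_p)=\nu_{n+1-p}$ for all
$p$, in which case $d+b=M$. So $\xx_T^M$ is the unique monomial of largest
weight in $G$. Applying $\alpha_T$, which preserves weights, gives the formula.

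The columns of $M$ strictly increase. Therefore $\xx_T^M$ has coefficient $1$
in $\alpha_T\xx_T^M$, and no other monomial there has a semistandard filling as
its exponent. By Lemma~\ref{lem:std}, distinct pairs $(S,\ii)$ give distinct
tableaux $M$. If we list the pairs by the weight of $\xx_T^M$, breaking ties
arbitrarily, then the matrix of coefficients of the $\xx_T^M$ in the
$F_T^Se^\ii$ is triangular with nonzero diagonal.
\end{proof}

\begin{example}
Take $\ii=(1,0,0)$ and
$$
T=\young(3,12)\,,\qquad S=\young(2,13)\,,\qquad\text{so that}\qquad
\cw_S=\young(1,01)\,,\qquad M=\young(1,02)\,.
$$
Then $F_T^S=x_2(x_3-x_1)$ and $F_T^Se_1=x_2^2(x_3-x_1)+x_2(x_3^2-x_1^2)$. The
first summand is $\alpha_T\xx_T^M$. All four monomials have exponents $2,1,0$,
but $\gamma$ separates the summands: their weights are
$(\frac83,\frac43,\frac13)$ and $(\frac73,\frac53,\frac13)$.
\end{example}

\begin{corollary}\label{cor:box}
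The family $\BBB_{n,k,0}$ is a basis of $P_k$. For fixed $S$ of shape
$\lambda$ and fixed $\ii$, its members $F_T^Se^\ii$ are the images of the
$v_T$ under an $S_n$-homomorphism $V_\lambda\to P_k$.
\end{corollary}

\begin{proof}
If $\des(S)+|\ii|<k$, then $\xx_{T_0}^{\cw_S}e^\ii$ lies in $P_k$. So
$$
\phi_{S,\ii}(v)=v\cdot\bigl(\xx_{T_0}^{\cw_S}e^\ii\bigr)
$$
defines an $S_n$-homomorphism $V_\lambda\to P_k$. For $T=\pi T_0$ we have
$\pi\varepsilon_{T_0}=\varepsilon_T\pi$ and $\pi\xx_{T_0}^a=\xx_T^a$, whence
$\phi_{S,\ii}(v_T)=F_T^Se^\ii$. For each $\lambda$ the maps $\phi_{S,\ii}$ are
linearly independent, because their values at $v_{T_0}$ are independent by
Proposition~\ref{prop:lead}. By (F1) and (F2), the whole family
$\BBB_{n,k,0}$ is independent. By Lemma~\ref{lem:std} and (F3), it has
$k^n=\dim P_k$ members.
\end{proof}

\subsection{Passing to the quotient}

\begin{lemma}\label{lem:ideal}
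For $k\ge1$ and $0\le s\le\min(n,k)$, we have
$$
I_{n,k,s}=\langle x_1^k,\ldots,x_n^k\rangle+\sum_{j>n-s}e_jP_{k-1}.
$$
\end{lemma}

\begin{proof}
The case $s=0$ is trivial, so it is enough to show that
$I_{n,k,s+1}=I_{n,k,s}+e_{n-s}P_{k-1}$ for $s<\min(n,k)$. A monomial outside
$P_{k-1}$ is divisible by some $x_m^{k-1}$, so we only need
$e_{n-s}x_m^{k-1}\in I_{n,k,s}$. Multiplying $\prod_{l=1}^n(x_m-x_l)=0$ by
$x_m^{k-1-s}$ gives
$$
\sum_{r=0}^n(-1)^re_r\,x_m^{\,k-1+(n-s)-r}=0.
$$
The terms with $r<n-s$ are divisible by $x_m^k$, and those with $r>n-s$ are
divisible by a generator $e_r$ of $I_{n,k,s}$. The remaining term is
$\pm e_{n-s}x_m^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\QQ[\xx]=\langle x_1^k,\ldots,x_n^k\rangle\oplus P_k$ and
$e_jP_{k-1}\subseteq P_k$. By Lemma~\ref{lem:ideal}, the inclusion of $P_k$
induces an isomorphism of $S_n$-modules
$$
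P_k\Big/\sum_{j>n-s}e_jP_{k-1}\ \cong\ R_{n,k,s}.
$$
By Corollary~\ref{cor:box}, the space $P_k$ has basis $\BBB_{n,k,0}$, and
$e_jP_{k-1}$ is spanned by $e_j\BBB_{n,k-1,0}$. The latter family consists of
exactly those members of $\BBB_{n,k,0}$ with $i_j>0$. The quotient therefore
has as a basis the members with $i_j=0$ for all $j>n-s$, that is,
$\BBB_{n,k,s}$. For fixed $S$ and $\ii$, these basis elements are the images
of the $v_T$ under a homomorphism from $V_\lambda$, so they span a copy of
$V_\lambda$.
\end{proof}

The three inputs to the earlier proof now follow. The identity
$\prod_l(x_m-x_l)=0$ shows that $x_m^n\in\langle e_1,\ldots,e_n\rangle$, so the
case $s=k=n$ is the Ariki--Terasoma--Yamada theorem. Taking the union over $k$
in Corollary~\ref{cor:box} shows that $\QQ[\xx]$ is free over
$\QQ[e_1,\ldots,e_n]$ with basis $\{F_T^S\}$. Finally, multiplication by
$e_{n-s}$ carries $\BBB_{n,k-1,s}$ bijectively onto
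$\BBB_{n,k,s}\setminus\BBB_{n,k,s+1}$, which gives the exactness of
\eqref{eq:ses}.

\section{Higher Specht bases for $R_\mu$ with two rows}\label{sec:Rmu}

Let $\mu=(n-m,m)$. We start from a presentation of $R_\mu$ of a well-known
kind; compare \cite{Khovanov} for $n=2m$.

\begin{lemma}\label{lem:tworow}
The ideal $I_\mu$ equals
$J=\langle e_1,x_1^2,\ldots,x_n^2\rangle+\langle x_1,\ldots,x_n\rangle^{m+1}$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:tanisaki} reads $\min(n-|X|,m)<r\le|X|$. Let $X^c$ be the
set of variables not in $X$. If $r>m$, then $e_r(X)\in J$. If $r>|X^c|$, then
modulo $J$ we have $r!\,e_r(X)\equiv e_1(X)^r\equiv(-e_1(X^c))^r\equiv0$.
Conversely, $I_\mu$ contains $e_1$, every squarefree monomial of degree $m+1$,
and $x_i^2=e_2(\{x_i\}^c)-e_2+x_ie_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tworow}]
Let $A=\QQ[\xx]/\langle x_1^2,\ldots,x_n^2\rangle$. By
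Lemma~\ref{lem:tworow}, the degree $d$ part of $R_\mu$ is $A_d/e_1A_{d-1}$ for
$d\le m$, and is zero for $d>m$. Let $d\le m$. As $A_d$ is the permutation
module on $d$-element subsets, Young's rule \cite[\S2.11]{Sagan} gives
$A_d\cong\bigoplus_{a=0}^dV_{(n-a,a)}$. The summand with $a=d$ has as a basis
the $F_T$ with $T\in\SYT(n-d,d)$. It is not isomorphic to any summand of
$A_{d-1}$, so it meets $e_1A_{d-1}$ trivially.

It remains to see that the summands with $a<d$ lie in $e_1A_{d-1}$. Take $T$ of
shape $(n-a,a)$, and let $X$ be the set of $n-2a\ge d-a$ variables absent from
$F_T$. Since $(x_j-x_i)(x_j+x_i)=0$ in $A$, we have $e_1F_T=e_1(X)F_T$. Hence
$$
e_1^{d-a}F_T=(d-a)!\,e_{d-a}(X)F_T\ne0,
$$
and this element of $e_1A_{d-1}$ generates the copy of $V_{(n-a,a)}$ in $A_d$.
\end{proof}

\section{A higher Specht basis for $R_{n,k,(n-1)}$}\label{sec:griffin}

\begin{proof}[Proof of Theorem~\ref{thm:griffin}]
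For $\mu=(n-1)$, condition \eqref{eq:tanisaki} reads $1<r\le|X|$. So the
defining ideal is generated by the powers $x_i^k$ and the products $x_ix_j$
with $i\ne j$. The quotient is spanned by $1$ in degree $0$, has basis
$x_1^d,\ldots,x_n^d$ in each degree $1\le d<k$, and vanishes in degrees
$d\ge k$. For $1\le d<k$, the proposed elements of degree $d$ reduce to
$$
e_1^d=x_1^d+\cdots+x_n^d
\qquad\text{and}\qquad
(x_j-x_1)e_1^{d-1}=x_j^d-x_1^d\quad(2\le j\le n).
$$
These are bases of the summands $V_{(n)}$ and $V_{(n-1,1)}$ of the permutation
module spanned by $x_1^d,\ldots,x_n^d$.
\end{proof}

\end{document}
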